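\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title[The triple bounded G\"ollnitz identity]
{The triple bounded G\"ollnitz identity\\ from the $q$-binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkovich and Riese proved by computer a polynomial identity with three bounds
that implies G\"ollnitz's big partition theorem. We give a short proof by hand,
valid for all integer values of the parameters, which uses no summation formula
other than the $q$-binomial theorem. The generating function of the multiple sum
splits into two factors. The first does not involve the bounds and satisfies a
first-order $q$-difference equation. Expanding the second produces the other
side of the identity. The same proof allows a fourth independent bound.
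\end{abstract}

\maketitle

\section{Introduction}

Let $T_n=n(n+1)/2$ and $(u)_n=(1-u)(1-uq)\cdots(1-uq^{n-1})$. For every integer
$N$, possibly negative, put
\[
 \qb Nn=\frac{(q^{N-n+1})_n}{(q)_n}\quad(n\ge0),\qquad \qb Nn=0\quad(n<0).
\]
Given integers $i,j,k,L_1,L_2,M$, define
\begin{equation}\label{g}
\begin{split}
 g_{i,j,k}=\sum{}& q^{T_t+T_x+T_y}
   \qb{L_2-t+b}{b}\qb{M-t+c}{c}\qb{L_2-t}{x}\qb{M-t}{y}\\
 &\times\left\{q^{T_z}\qb{L_1-t+a}{a}\qb{M-t}{z}
   +q^{T_{z-1}}\qb{L_1-t+a-1}{a-1}\qb{M-t}{z-1}\right\},
\end{split}
\end{equation}
where $t=a+b+c+x+y+z$ and the sum runs over the integers $a,b,c,x,y,z\ge0$ with
\[
 a+x+y=i,\qquad b+x+z=j,\qquad c+y+z=k.
\]
The following is the main theorem of \cite{BR}, where $x,y,z$ are called
$ab,ac,bc$.

\begin{theorem}[Berkovich and Riese {\cite[Theorem 5]{BR}}]
For all integers $i,j,k,L_1,L_2,M$,
\begin{equation}\label{main}
\begin{split}
 g_{i,j,k}=\sum_{s\ge0}{}&q^{s(M+2)-T_s+T_{i-s}+T_{j-s}+T_{k-s}}\\
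 &\times\qb{L_1-s}{i-s}\qb{L_2-i}{j-s}\qb{L_2-i-j+s}{s}\qb{M-i-j}{k-s}.
\end{split}
\end{equation}
\end{theorem}

\subsection*{Previous proofs}
The limit $L_1,L_2,M\to\infty$ of \eqref{main} is the \emph{key identity} of
Alladi, Andrews and Gordon \cite{AAG}, which implies G\"ollnitz's partition
theorem \cite{Go}. Its first proof used the ${}_8\phi_7$ to ${}_4\phi_3$
transformation and Bailey's ${}_6\psi_6$ sum. Alladi and Andrews \cite{AA}
reduced this to Jackson's ${}_6\phi_5$ sum, and Riese \cite{R} found a recursive
proof by computer. See \cite[\S2]{AAB} for this history.

Alladi and Berkovich \cite{AB} proved the case $L_1=L_2$ of \eqref{main}. They
showed that both sides satisfy a five-term recurrence, and then proved a boundary
identity by a constant term argument and the ${}_6\phi_5$ sum. Berkovich and
Riese \cite{BR} remark that this analysis extends to $L_1\ne L_2$. The proof they
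give uses three nested computer-generated recurrences, with four, three and eight
terms, and takes its last boundary value from \cite{AB}. I know of no other proof
of the full theorem. For the two-colour case, which corresponds to Schur's
partition theorem, Alamoudi and Alladi \cite{AlAl} have given short proofs from
the $q$-binomial theorem.

\subsection*{What is new}
We compute the generating function of \eqref{g} directly, in three steps.
\begin{enumerate}
\item It is the product of two series, the first of which is free of the bounds
(Lemma~\ref{factor}). This is the main new observation.
\item The first series is an infinite product (Lemma~\ref{key}). This is the key
identity. We do not assume it, but prove it in a few lines from an identity
between quadratic polynomials.
\item Expanding the second series and taking coefficients gives \eqref{main}.
\end{enumerate}
The proof needs no computer, no recurrence in the bounds, no boundary identity
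and no very-well-poised summation. Negative bounds need no separate treatment,
and the right side of \eqref{main} need not be known in advance. The same
argument gives the extension \eqref{four} to four bounds, which appears to be
new.

Three of the devices are borrowed. Summing the $q$-binomial coefficients against
an auxiliary variable is done in \cite[\S3]{AB} for the boundary identity.
Operators like $\Phi$ and $\Psi$ below, which turn a $q$-twisted product into an
ordinary one, are familiar from $q$-Lagrange inversion \cite{Ga}. The proof of
Lemma~\ref{key} follows the functional equation method for $q$-beta integrals, as
in \cite{As}.

\section{Notation and the $q$-binomial theorem}

Both sides of \eqref{main} vanish if one of $i,j,k$ is negative, and both are
rational functions of $q$. So we assume $i,j,k\ge0$ and fix $0<q<1$. Infinite
products are identified with their power series, and $[u^n]$ extracts the
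coefficient of $u^n$. Put
\[
 E(u)=(-qu)_\infty,\qquad\text{so that}\qquad E(u)=(1+qu)E(qu).
\]
The $q$-binomial theorem \cite[\S1.3]{GR} states that
\begin{equation}\label{qbin}
 \frac{(\beta u)_\infty}{(\alpha u)_\infty}
 =\sum_{n\ge0}
 \frac{(\alpha-\beta)(\alpha-\beta q)\cdots(\alpha-\beta q^{n-1})}{(q)_n}\,u^n .
\end{equation}
(The left side $F$ satisfies $(1-\alpha u)F(u)=(1-\beta u)F(qu)$; compare
coefficients.) Taking $(\alpha,\beta)$ to be $(0,-q)$, $(-q,0)$, $(1,q^{N+1})$,
$(-q^{N+1},-q)$ and $(-qA,q)$ in turn, where $N$ is any integer, gives
\begin{gather}
 E(u)=\sum_{n\ge0}e_nu^n,\quad \frac1{E(u)}=\sum_{n\ge0}d_nu^n,
 \quad\text{with}\quad
 e_n=\frac{q^{T_n}}{(q)_n},\quad d_n=\frac{(-q)^n}{(q)_n},\label{euler}\\
 \frac{(uq^{N+1})_\infty}{(u)_\infty}=\sum_{n\ge0}\qb{N+n}{n}u^n,\qquad
 \frac{E(u)}{E(uq^N)}=\sum_{n\ge0}q^{T_n}\qb Nn u^n,\label{fin}\\
 \frac{(qu)_\infty}{E(Au)}
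 =\sum_{n\ge0}q^{\binom n2}d_n\,\frac{E(Aq^{-n})}{E(A)}\,u^n.\label{shift}
\end{gather}
In \eqref{shift} we used
$(A+1)(A+q)\cdots(A+q^{n-1})=q^{\binom n2}E(Aq^{-n})/E(A)$.

We work with formal power series in $A,B,C$ whose coefficients are polynomials in
$w$, so no question of convergence arises. Define two linear maps, acting on each
such coefficient, by
\[
 \Phi(w^n)=q^{T_n},\qquad \Psi(w^n)=q^{-\binom n2}.
\]

\section{Proof of the theorem}

Let $G=\sum_{i,j,k\ge0}g_{i,j,k}A^iB^jC^k$, and put
\begin{gather*}
 P(w)=\frac{E(ABw)\,E(ACw)\,E(BCw)}{(Aw)_\infty(Bw)_\infty(Cw)_\infty},
 \qquad R(w)=(1+ABCw^2)P(w),\\
 S(w)=\frac{(Awq^{L_1+1})_\infty}{E(ACwq^{M})}\cdot
      \frac{(Bwq^{L_2+1})_\infty}{E(ABwq^{L_2})}\cdot
      \frac{(Cwq^{M+1})_\infty}{E(BCwq^{M})}.
\end{gather*}

\subsection*{Step 1: the bounds factor out}

\begin{lemma}\label{factor}
$G=\Phi(R)\,\Psi(S)$.
\end{lemma}

\begin{proof}
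Treat $t$ in the summand of \eqref{g} as a fixed integer. Multiply the summand by
\[
 (Aw)^a(Bw)^b(Cw)^c(ABw)^x(ACw)^y(BCw)^z
\]
and sum over all $a,b,c,x,y,z\ge0$ by \eqref{fin}. The first term in the braces
gives $q^{T_t}P(w)S(wq^{-t})$. The second term is the first with $a$ and $z$
lowered by one, so it gives the same product times $Aw\cdot BCw$. Taking the
coefficient of $w^t$ restores the condition $t=a+b+c+x+y+z$. Hence, writing
$R=\sum R_mw^m$ and $S=\sum S_nw^n$,
\[
 G=\sum_{t\ge0}q^{T_t}\,[w^t]\,R(w)S(wq^{-t})
  =\sum_{m,n\ge0}R_mS_n\,q^{T_{m+n}-n(m+n)}.
\]
The lemma follows because $T_{m+n}-n(m+n)=T_m-\binom n2$.
\end{proof}

\subsection*{Step 2: the first factor}

\begin{lemma}\label{key}
$\Phi(R)=E(A)E(B)E(C)$.
\end{lemma}

\begin{proof}
Let a tilde denote the substitution $A\mapsto qA$, and put $h(w)=(1+BCw)P(w)$.
The definition of $P$ gives
\begin{align*}
 R(w)-Aw\,h(w)=(1-Aw)P(w)&=(1+qABw)(1+qACw)\,\widetilde P(w),\\
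 h(qw)&=(1-Bw)(1-Cw)\,\widetilde P(w).
\end{align*}
Add $qA$ times the second line to the first. Since
\[
 (1+qABw)(1+qACw)+qA(1-Bw)(1-Cw)=(1+qA)(1+qABCw^2),
\]
we obtain
\[
 R(w)-A\bigl(w\,h(w)-q\,h(qw)\bigr)=(1+qA)\,\widetilde R(w).
\]
Now $\Phi(w^{n+1})=q^{n+1}\Phi(w^n)$, so $\Phi$ annihilates $w\,h(w)-q\,h(qw)$.
Thus $\Phi(R)=(1+qA)\Phi(\widetilde R)$. The series
$\Phi(R)/\bigl(E(A)E(B)E(C)\bigr)$ is therefore invariant under $A\mapsto qA$,
so it does not involve $A$. It is symmetric in $A,B,C$, so it equals its constant
term, which is $1$.
\end{proof}

\subsection*{Step 3: taking coefficients}

By the two lemmas, $G=E(A)E(B)E(C)\Psi(S)$. The first of the three fractions in
$S$ is $f(Aw)$, where
\[
 f(u)=\frac{(uq^{L_1+1})_\infty}{E(Cuq^M)}=\sum_{r\ge0}f_ru^r
\]
does not involve $A$ or $B$. Expand the other two fractions by \eqref{shift} and
apply $\Psi$. Since
$\binom{r+m+n}2=\binom r2+\binom m2+\binom n2+rm+rn+mn$, we get
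\[
 G=E(C)\sum_{r,m,n\ge0}q^{-\binom r2-rm-rn-mn}\,f_r\,d_m\,d_n\,
   A^r(Bq^{L_2})^m(Cq^M)^n\,E(Aq^{-m})\,E(Bq^{-n}).
\]
Take the coefficient of $A^iB^j$. The last two factors contribute
$e_{i-r}q^{-m(i-r)}$ and $e_{j-m}q^{-n(j-m)}$. The terms $rm$ and $mn$ in the
exponent cancel, so the sum over $m$ splits off:
\[
 \sum_{k\ge0}g_{i,j,k}C^k
 =E(C)\Biggl(\sum_{m=0}^je_{j-m}d_mq^{m(L_2-i)}\Biggr)
  \sum_{r=0}^iq^{-\binom r2}e_{i-r}f_r\sum_{n\ge0}d_n(Cq^{M-j-r})^n.
\]
Put $D=M-i-j$. By \eqref{euler} and \eqref{fin}, the sums over $m$ and $n$ are,
respectively,
\[
 [u^j]\frac{E(u)}{E(uq^{L_2-i})}=q^{T_j}\qb{L_2-i}{j}
 \qquad\text{and}\qquad
 \frac1{E(Cq^{D+i-r})}=\frac{(-Cq^{D+1})_{i-r}}{E(Cq^D)}.
\]
As $T_{i-r}-\binom r2=T_i-ir$, it follows that
\begin{equation}\label{onesum}
 \sum_{k\ge0}g_{i,j,k}C^k
 =q^{T_i+T_j}\qb{L_2-i}{j}\frac{E(C)}{E(Cq^D)}
  \sum_{r=0}^if_rq^{-ir}\,\frac{(-Cq^{D+1})_{i-r}}{(q)_{i-r}}.
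\end{equation}
By \eqref{qbin} with $(\alpha,\beta)=(1,-Cq^{D+1})$, the last sum is the
coefficient of $u^i$ in
\begin{equation}\label{swap}
 f(uq^{-i})\cdot\frac{E(Cuq^D)}{(u)_\infty}
 =\frac{(uq^{L_1-i+1})_\infty}{(u)_\infty}\cdot\frac{E(Cuq^D)}{E(Cuq^{D+j})},
\end{equation}
where we have only exchanged the two denominators. By \eqref{fin}, this
coefficient is
\[
 \sum_{s\ge0}\qb{L_1-s}{i-s}\,q^{T_s}\qb js(Cq^D)^s .
\]
Substitute this into \eqref{onesum}, expand $E(C)/E(Cq^D)$ by \eqref{fin}, and
take the coefficient of $C^k$:
\begin{equation}\label{final}
 g_{i,j,k}=\qb{L_2-i}{j}\sum_{s\ge0}q^{T_i+T_j+T_s+sD+T_{k-s}}
 \qb{L_1-s}{i-s}\qb js\qb D{k-s}.
\end{equation}
This is \eqref{main} term by term, because
\begin{gather*}
 T_i+T_j+T_s+sD=s(M+2)-T_s+T_{i-s}+T_{j-s},\\
 \qb{L_2-i}{j}\qb js=\qb{L_2-i}{j-s}\qb{L_2-i-j+s}{s}.
\end{gather*}
In the second line both sides equal
$(q^{L_2-i-j+1})_j/\bigl((q)_s(q)_{j-s}\bigr)$ if $0\le s\le j$, and both vanish
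if $s>j$. The theorem is proved. \qed

\section{A fourth bound}

Let $N$ be any integer, and let $g^{(N)}_{i,j,k}$ be the sum \eqref{g} with
$\qb{M-t}{y}$ replaced by $\qb{N-t}{y}$. This changes $E(ACwq^M)$ to $E(ACwq^N)$
in $S$, and so affects only the denominator of $f$. That denominator is not used
until \eqref{swap}, where $E(Cuq^{D+j})$ becomes $E(Cuq^{D+j+N-M})$. Hence, for
all integers $i,j,k,L_1,L_2,M,N$, and with $D=M-i-j$ as before,
\begin{equation}\label{four}
 g^{(N)}_{i,j,k}=\qb{L_2-i}{j}\sum_{s\ge0}q^{T_i+T_j+T_s+sD+T_{k-s}}
 \qb{L_1-s}{i-s}\qb{j+N-M}{s}\qb D{k-s}.
\end{equation}
The theorem of Berkovich and Riese is the case $N=M$.

\end{document}
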